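\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathsf D}
\newcommand{\cT}{\mathscr T}
\newcommand{\cG}{\mathscr G}
\newcommand{\cA}{\mathscr A}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\db}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\adm}{_{\rm adm}}
\newcommand{\W}{_{\rm W}}

\begin{document}

\title{The semigroups that satisfy the Weiss conjecture}
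\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weiss conjecture, admissibility, pseudospectrum, Carleson measures, similarity to contractions, invariant measures}
\subjclass[2020]{Primary: 93B28, Secondary: 47D06, 47A10, 47A60, 60H15}

\begin{abstract}
Let $A$ generate a bounded $C_0$-semigroup $S$ on a Hilbert space. We show that two conditions are equivalent:
\begin{enumerate}
\item the Weiss conjecture holds for all control and observation operators, with a constant independent of the time horizon;
\item $S$ is similar to a contraction semigroup, and $\|(z+A)^{-1}\|\lesssim 1/\Re z$ outside a Carleson subset of the right half-plane.
\end{enumerate}
For contraction semigroups the uniformity in (a) is automatic. If $S$ is also strongly stable, the stochastic Weiss conjecture holds as well: a Gaussian sum of resolvents decides whether an invariant measure exists. Analyticity is not assumed.
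\end{abstract}

\maketitle

\section{Introduction}

Let $S=(S(t))_{t\ge0}$ be a bounded $C_0$-semigroup on a Hilbert space $E$, with generator $A$. An \emph{observation operator} is a bounded operator $C$ from $\D(A)$ to a Hilbert space $F$. It is \emph{admissible} if
\[
\|C\|\adm:=\sup\Big\{\Big(\int_0^\infty\|CS(t)x\|^2\,dt\Big)^{1/2}:\ x\in\D(A),\ \|x\|\le1\Big\}
\]
is finite. Testing the output against normalised exponentials gives
\[
\|C\|\W:=\sup_{\Re\la>0}(2\Re\la)^{1/2}\|CR(\la,A)\|\le\|C\|\adm,
\]
where $R(\la,A)=(\la-A)^{-1}$.

Weiss \cite{W} conjectured that $\|C\|\W<\infty$ implies admissibility. We say that $A$ has the \emph{Weiss property} if this is true for all $F$ and $C$. A direct sum argument then yields a constant $K\ge1$ such that
\begin{equation}\label{eq:K}
\|C\|\adm\le K\|C\|\W\quad\text{for all $F$ and $C$.}
\end{equation}
By duality, the Weiss property of $A^*$ is the conjecture for control operators of $A$.

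For finite-dimensional $F$ the conjecture holds for all contraction semigroups, by a theorem of Jacob and Partington \cite{JP}. For general $F$ it is known for unitary groups, from Kato's theory of smooth operators \cite{K}, for exponentially stable right-invertible semigroups \cite{W}, and for several classes of diagonal semigroups, by work of Hansen and Weiss \cite{HW1,HW2}. It fails for the right shift, as Jacob, Partington and Pott showed \cite{JPP}. It also fails for some normal semigroups, as a consequence of an example of Nazarov, Treil and Volberg \cite{NTV}, and for some analytic semigroups \cite{JZ,ZJS}. Weighted, Lorentz space and $L^p$ variants are studied in \cite{Wy,Ha,Wa}.

These results raise the question of which semigroups do satisfy the conjecture. Le Merdy \cite{LM2} answered it for bounded analytic semigroups, where the Weiss property is equivalent to a square function estimate. In that class, $A$ and $A^*$ both have the property exactly when $-A$ has a bounded $H^\infty$-calculus, that is, when $S$ is similar to a contraction semigroup \cite{LM1}. Under the same calculus assumption, Abreu, Haak and van Neerven \cite{AHN} proved a stochastic counterpart, proposed in \cite{HN}. We know of no earlier characterisation outside the analytic class.

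The aim of this paper is to give one for arbitrary bounded semigroups. It involves the resolvent on the side of the imaginary axis where the spectrum lies. Let $\C_+$ be the open right half-plane. For $0<\eps\le1$ define the relative pseudospectrum
\[
\La_\eps=\La_\eps(A):=\Big\{z\in\C_+:\ \|(z+A)^{-1}\|>\frac1{\eps\Re z}\Big\},
\]
where the norm is infinite if $z\in\sigma(-A)$. We call $\La\subseteq\C_+$ a \emph{Carleson set} if
\[
[\La]:=\sup_J\frac1{|J|}\int_J\int_0^{|J|}\mathbf 1_\La(x+iy)\,\frac{dx}{x}\,dy<\infty,
\]
the supremum being over bounded intervals $J\subseteq\R$. We say that $A$ has the \emph{uniform Weiss property} if \eqref{eq:K} holds for all the generators $A-\om$, $\om>0$, with one constant $K$. Since $S$ is bounded, this amounts to
\[
\int_0^T\|CS(t)x\|^2\,dt\lesssim\sup_{\Re\la\ge1/T}\Re\la\,\|CR(\la,A)\|^2\,\|x\|^2
\]
with a constant independent of $C$ and of the time horizon $T$.

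\begin{theorem}\label{thm:main}
Let $A$ generate a bounded $C_0$-semigroup $S$ on a Hilbert space. The following assertions are equivalent:
\begin{enumerate}
\item $A$ and $A^*$ have the uniform Weiss property;
\item $A$ and $A^*$ have the Weiss property, and $S$ is similar to a contraction semigroup;
\item $A$ and $A^*$ have the Weiss property, and $\La_\eps$ is a Carleson set for some $\eps$;
\item $S$ is similar to a contraction semigroup, and $\La_\eps$ is a Carleson set for some $\eps$.
\end{enumerate}
\end{theorem}

Thus a contraction semigroup satisfies the conjecture for both control and observation operators if and only if some $\La_\eps$ is a Carleson set. For small $\eps$, the set $\La_\eps$ is empty for unitary groups, lies in a vertical strip for exponentially stable groups, and lies in a sector for bounded analytic semigroups. These three classical cases therefore have a common explanation. In many situations one side of the conjecture already decides the matter.

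\begin{theorem}\label{thm:one}
Let $A$ generate a contraction semigroup on a Hilbert space. Suppose that $A$ is normal or that $\sigma(A)$ has empty interior, as is the case when $A$ has compact resolvent. Then $A$ has the Weiss property if and only if $\La_\eps$ is a Carleson set for some $\eps$.
\end{theorem}

We next consider the stochastic Cauchy problem
\[
dU(t)=AU(t)\,dt+B\,dW_H(t).\tag*{$\mathrm{(SCP)}_{(A,B)}$}
\]
Here $W_H$ is a cylindrical Brownian motion in a separable Hilbert space $H$, and $B$ maps $H$ boundedly into the extrapolation space $E_{-1}$. Let $(\gamma_n)$ be independent standard Gaussian variables, and let $\gamma(H,E)$ be the space of Hilbert--Schmidt operators.

\begin{theorem}\label{thm:stoch}
Let $S$ be a strongly stable contraction semigroup on a Hilbert space $E$. Let $(\la_n)$ be an interpolating sequence in $\C_+$ such that, for some $\eps$, the set $\La_\eps$ lies within bounded hyperbolic distance of $\{\bar\la_n\}$. The following assertions are equivalent:
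\begin{enumerate}
\item $\mathrm{(SCP)}_{(A,B)}$ has an invariant measure on $E$;
\item the sum $\sum_n\gamma_n(\Re\la_n)^{1/2}R(\la_n,A)B$ has its terms in $\gamma(H,E)$ and converges there in probability.
\end{enumerate}
Such a sequence exists if and only if $A$ and $A^*$ have the Weiss property.
\end{theorem}

For analytic semigroups one may take $\la_n=2^n$, $n\in\mathbb Z$. This recovers the Hilbert space case of the dyadic criterion in \cite{AHN}.

Two questions remain open. We do not characterise the Weiss property of $A$ alone beyond Theorem \ref{thm:one}. Nor do we know whether the word `uniform' can be deleted from Theorem \ref{thm:main}(a).

All spaces are complex, but are regarded as real in statements about invariant measures. Inner products are linear in the first variable, and $M:=\sup_{t\ge0}\|S(t)\|$.

\section{Preliminaries}

This section contains the facts about the half-plane and about resolvents that the proofs require.

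\subsection{Hyperbolic geometry}
Let $d$ be the distance associated with the metric $|dz|/\Re z$. Let $da$ be area measure and $d\tau=da/(\Re z)^2$. For $z,\zeta\in\C_+$ put
\[
k_z(\zeta)=\frac{(2\Re z)^{1/2}}{\zeta+\bar z},\qquad b_z(\zeta)=\frac{z-\zeta}{\zeta+\bar z},\qquad
\rho(\zeta,z)=2\Re\zeta\,|k_z(\zeta)|^2 .
\]
Then $\rho=\cosh^{-2}(d/2)\eqsim e^{-d}$, and
\begin{equation}\label{eq:rho}
\rho(z,\zeta)\rho(\zeta,w)\lesssim\rho(z,w),\qquad
\max\Big\{\frac{|\zeta+\bar z|}{\Re z},\frac{\Re z}{\Re\zeta}\Big\}\le\frac4{\rho(\zeta,z)}.
\end{equation}
For a dyadic interval $I\subseteq\R$ let $Q_I=\{|I|/2<\Re z\le|I|,\ \Im z\in I\}$, with centre $z_I$. These boxes tile $\C_+$ and are hyperbolically congruent. A hyperbolic disc of radius $r$ has $\tau$-measure $\lesssim e^r$. Hence
\begin{equation}\label{eq:count}
\int\rho(\zeta,z)^2\,d\tau(\zeta)+\sum_I\rho(z_I,z)^2\lesssim1,\qquad
\#\{I:\rho(z_I,z)>\delta\}\lesssim\frac1\delta .
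\end{equation}
We call $\La\subseteq\C_+$ \emph{porous} if every point of $\C_+$ is within a fixed hyperbolic distance of $\C_+\setminus\La$. Carleson sets are porous. Indeed, a set containing all the boxes of $N$ consecutive generations of subintervals of one dyadic interval has $[\La]\ge N\log2$.

\subsection{Carleson measures}
For a measure $\nu$ on $\C_+$ put $[\nu]=\sup_J\nu((0,|J|)\times J)/|J|$. Write $\widehat f$ for the Laplace transform. Carleson's embedding theorem \cite[Chapter II]{G}, applied coordinatewise, gives
\begin{equation}\label{eq:CET}
\int\|\widehat f(z)\|^2\,d\nu(z)\lesssim[\nu]\,\|f\|_{L^2(\R_+;F)}^2 .
\end{equation}
By symmetry, $\widehat f(z)$ may be replaced by $\widehat f(\bar z)$. A sequence $(\la_n)$ is \emph{interpolating} if it is hyperbolically separated and $[\sum_n\Re\la_n\,\delta_{\la_n}]<\infty$.

The \emph{packing constant} of a family $\cG$ of dyadic intervals is the supremum over dyadic $J$ of $|J|^{-1}\sum_{I\in\cG,\,I\subseteq J}|I|$. Up to an absolute factor it dominates $[\bigcup_{I\in\cG}Q_I]$. We say that a point $\mu$ is \emph{attached} to $I$ if $|I|/2\le\Re\mu\le2|I|$ and $\Im\mu$ lies in the closure of $I$. If $\mu_I$ is attached to $I$ and $c_I\ge0$, then
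\begin{equation}\label{eq:dyadic}
\Big[\sum_Ic_I\delta_{\mu_I}\Big]\lesssim\sup_{J\text{ dyadic}}\frac1{|J|}\sum_{I\subseteq J}c_I .
\end{equation}
Put $w_I(s)=(1+\dist(s,I)/|I|)^{-2}$.

\begin{lemma}\label{lem:prune}
Suppose that the packing constant of $\cG$ exceeds $L\ge1$. Then there are a dyadic interval $I_0$ and a finite family $\cT\subseteq\cG$ of subintervals of $I_0$, with packing constant at most $L+1$, such that
\[
\sum_{I\in\cT}|I|>\tfrac12L|I_0|,\qquad \sup_{s\in\R}\sum_{I\in\cT}w_I(s)\lesssim L .
\]
\end{lemma}

\begin{proof}
Adding one interval increases a packing constant by at most $1$. So we can find $I_0$ and a finite family $\cT_0\subseteq\cG$ of its subintervals, with packing constant at most $L+1$ and total length greater than $L|I_0|$. Let $s_I$ be the midpoint of $I$, and put $h(I)=\sum_{J\in\cT_0,\,|J|\ge|I|}w_J(s_I)$. Grouping the intervals $I$ according to the dyadic interval of length $|J|$ that contains them, we get
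\[
\sum_{I\in\cT_0}|I|h(I)=\sum_{J\in\cT_0}\ \sum_{I\in\cT_0,\,|I|\le|J|}|I|w_J(s_I)\le cL\sum_{J\in\cT_0}|J|
\]
with an absolute constant $c$. Hence $\cT=\{I\in\cT_0:h(I)\le2cL\}$ carries at least half of the total length.

Fix $s$. Put $\delta(J)=|J|+\dist(s,J)$, and let $I$ minimise $\delta$ over $\cT$. For $J\in\cT$ we have $|s-s_I|\le\delta(J)$, and so $w_J(s)\le4w_J(s_I)$. Thus the intervals with $|J|\ge|I|$ contribute at most $4h(I)\lesssim L$. The others contribute at most $\delta(I)\sum_{J\in\cT}|J|/\delta(J)^2$. This is $\lesssim L$, because $\delta(J)\ge\delta(I)$ and $\sum_{\delta(J)\le r}|J|\lesssim Lr$ for all $r>0$.
\end{proof}

\subsection{Resolvents and pseudospectra}\label{ss:res}
For $z\in\C_+$ define
\[
K_z=(2\Re z)^{1/2}R(\bar z,A),\qquad V_z=(z+A)R(\bar z,A)=2\Re z\,R(\bar z,A)-1 .
\]
Then $\|C\|\W=\sup_z\|CK_z\|$. If $z+A$ is invertible, then
\begin{equation}\label{eq:jump}
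V_z^{-1}=2\Re z\,(z+A)^{-1}-1,\qquad R(\bar z,A)-R(-z,A)=K_zV_z^{-1}K_z .
\end{equation}

The function $m(z)=\|(z+A)^{-1}\|^{-1}$ is the smaller of the two numbers
\[
\inf_{\|x\|=1}\|(z+A)x\|,\qquad m'(z):=\inf_{\|y\|=1}\|(\bar z+A^*)y\| .
\]
Both are $1$-Lipschitz functions of $z\in\C$, and they agree where $z+A$ is invertible. Put $\La'_\eps(A)=\{z\in\C_+:m'(z)<\eps\Re z\}$. Then
\begin{equation}\label{eq:union}
\La_\eps(A)=\{z\in\C_+:m(z)<\eps\Re z\}=\La'_\eps(A)\cup\{\bar z:z\in\La'_\eps(A^*)\}.
\end{equation}

We note two consequences of the Lipschitz property. First,
\begin{equation}\label{eq:disc}
z\in\La_{\eps/2},\quad|\zeta-z|\le\tfrac\eps4\Re z\quad\Longrightarrow\quad\zeta\in\La_\eps .
\end{equation}
Secondly, the function $\chi_\eps(z)=\min\{1,(2-2m(z)/(\eps\Re z))_+\}$ equals $1$ on $\La_{\eps/2}$, vanishes off $\La_\eps$, and satisfies $|\nabla\chi_\eps|\lesssim(\eps\Re z)^{-1}\mathbf 1_{\La_\eps\setminus\La_{\eps/2}}$ almost everywhere.

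If $S$ is contractive, the form $-2\Re\lb Ax,x\rb$ is non-negative. It therefore equals $\|Dx\|^2$ for some observation operator $D$. Direct computation gives
\begin{equation}\label{eq:defect}
\int_0^T\|DS(t)x\|^2\,dt=\|x\|^2-\|S(T)x\|^2,\qquad (DK_z)^*DK_z=1-V_z^*V_z .
\end{equation}
In particular, $V_z$ and $DK_z$ are contractions.

\subsection{Invariant measures}
Set $\|x\|=\infty$ for $x\in E_{-1}\setminus E$, and let $(h_k)$ be an orthonormal basis of $H$. By \cite[Proposition 2.4 and (1.1)]{AHN}, the problem $\mathrm{(SCP)}_{(A,B)}$ has an invariant measure on $E$ if and only if
\begin{equation}\label{eq:inv}
\sum_k\int_0^\infty\|S(t)Bh_k\|^2\,dt<\infty .
\end{equation}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:one}}

We start with the sufficiency of the Carleson condition. As in \cite{JP}, admissibility is reduced to the boundedness of a Hankel form. Outside the pseudospectrum, the symbol of this form has a continuation across the imaginary axis, and this allows us to use the scalar embedding theorem.

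\begin{proposition}\label{prop:suff}
If $S$ is contractive and $\La_\eps$ is a Carleson set, then $A$ and $A^*$ have the uniform Weiss property, with $K\lesssim\eps^{-2}(1+[\La_\eps])$.
\end{proposition}

\begin{proof}
Contractivity gives $m(\zeta)\ge|\Re\zeta|$ for $\Re\zeta<0$. It follows that
\[
\La_{\eps/2}(A-\om)\subseteq\{\om/2<\Re z<2\om\}\cup(\om+\La_\eps(A)),
\]
and so $[\La_{\eps/2}(A-\om)]\le\log4+[\La_\eps(A)]$. It is therefore enough to prove \eqref{eq:K} with $K\lesssim\eps^{-2}(1+[\La_\eps])$ when $S$ is also exponentially stable. By symmetry we need only treat $A^*$.

Let $C$ be an observation operator for $A^*$ with $\|C\|\W\le1$. By Fatou's lemma we may replace $C$ by $C(nR(n,A^*))^2$. Then $B=C^*$ maps $F$ boundedly into $\D(A)$, and $\|K_zB\|\le1$ for all $z\in\C_+$. We have to bound the adjoint of the output map,
\[
\Phi f=\int_0^\infty S(t)Bf(t)\,dt .
\]
By \eqref{eq:defect}, $\|\Phi f\|=\|DS(\cdot)\Phi f\|_{L^2}$. Let $f$ and $g$ be smooth with compact support in $(0,\infty)$, and put $G(\la)=DR(\la,A)B$. Plancherel's theorem gives
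\begin{equation}\label{eq:hankel}
\lb DS(\cdot)\Phi f,g\rb_{L^2}=\frac1{2\pi}\int_{i\R}\big\lb G(-z)\widehat f(z),\widehat g(\bar z)\big\rb\,|dz| .
\end{equation}

Define
\[
\widetilde G(z)=\chi_\eps(z)G(\bar z)+(1-\chi_\eps(z))G(-z),\qquad z\in\C_+ .
\]
By exponential stability, $\La_\eps$ has positive distance from $i\R$. Hence $\widetilde G$ is bounded, locally Lipschitz, and equal to $G(-z)$ near $i\R$. By \eqref{eq:jump},
\[
\db\widetilde G(z)=-\frac{\chi_\eps(z)}{2\Re z}\,DK_zK_zB+\db\chi_\eps(z)\,DK_zV_z^{-1}K_zB .
\]
Off $\La_{\eps/2}$ we have $\|V_z^{-1}\|\le5/\eps$. Therefore $\|\db\widetilde G(z)\|\lesssim\eps^{-2}\mathbf 1_{\La_\eps}(z)/\Re z$.

For a fixed operator $T$, the function $\lb T\widehat f(z),\widehat g(\bar z)\rb$ is holomorphic and decays rapidly at infinity in $\C_+$. By Green's formula and \eqref{eq:CET}, the modulus of \eqref{eq:hankel} is thus at most a constant times
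\[
\eps^{-2}\int_{\La_\eps}\|\widehat f(z)\|\,\|\widehat g(\bar z)\|\,\frac{da(z)}{\Re z}\lesssim\eps^{-2}[\La_\eps]\,\|f\|_2\|g\|_2 .\qedhere
\]
\end{proof}

We turn to necessity. The next lemma limits the number of approximate eigenvectors of $A^*$. Its second step adapts the counterexample to the operator Carleson embedding theorem from \cite{NTV,NPTV}. That example requires nearly orthogonal vectors, and the first step obtains the necessary estimate from the Weiss property itself.

\begin{lemma}\label{lem:tree}
Let $A$ satisfy \eqref{eq:K}. Let $\cT$ be a finite family of dyadic subintervals of $I_0$. For $I\in\cT$ let $\mu_I$ be attached to $I$, and let $y_I\in E$ satisfy $\frac12\le\|y_I\|\le2$. Suppose that
\begin{equation}\label{eq:approx}
\Big\|t\mapsto\sum_{I\in\cT}\big(\lb S(t)x,y_I\rb-e^{-\mu_It}\lb x,y_I\rb\big)v_I\Big\|_{L^2(\R_+;\ell^2)}\le\|x\|
\end{equation}
for all $x\in E$ and all $v_I\in\ell^2$ with $\|v_I\|\le2|I|^{1/2}$. Then $\sum_{I\in\cT}|I|\le L_K|I_0|$, where $L_K=\exp(cK^3)$ and $c$ is an absolute constant.
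\end{lemma}

\begin{proof}
Given such vectors $v_I$, put
\[
\Psi x=\sum_Ie^{-\mu_I\,\cdot}\lb x,y_I\rb v_I,\qquad
\kappa=\sup_{z\in\C_+,\ \|x\|\le1}\Big\|\sum_Ik_z(\mu_I)\lb x,y_I\rb v_I\Big\| .
\]
By \eqref{eq:approx}, the operator $C=\sum_I\lb\cdot,y_I\rb v_I$ satisfies $\|C\|\adm\ge\|\Psi\|-1$ and $\|C\|\W\le\kappa+1$. Hence
\begin{equation}\label{eq:model}
\|\Psi\|\le K(\kappa+2).
\end{equation}

\emph{Step 1.} Let $\beta\ge\frac12$ be the best constant in $\sum_I|\lb x,y_I\rb|^2\le\beta^2\|x\|^2$. Take the $v_I$ orthogonal, with $\|v_I\|^2=2\Re\mu_I$. Then $\|\Psi\|=\beta$. By \eqref{eq:count}, for every $\delta>0$,
\[
\kappa^2=\sup_{z,x}\sum_I\rho(\mu_I,z)|\lb x,y_I\rb|^2\lesssim\delta\beta^2+\delta^{-1}.
\]
Choose $\delta=1/\beta$. Then \eqref{eq:model} gives $\beta\lesssim K\beta^{1/2}$, that is, $\beta\lesssim K^2$.

\emph{Step 2.} Let $\cT_n$ consist of those $I\in\cT$ that are strictly contained in exactly $n$ members of $\cT$. The members of $\cT_n$ are disjoint. Let $r_j$ equal $1$ on the left half and $-1$ on the right half of each member of $\cT_j$, and $0$ elsewhere. For $I\in\cT_n$ and $j<n$, the function $r_j$ has a constant value $r_j(I)=\pm1$ on $I$. With $(e_j)_{j\ge0}$ the unit vectors of $\ell^2$, put
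\[
v_I=\sigma_I|I|^{1/2}\sum_{j<n}\frac{r_j(I)}{n-j}\,e_j,\qquad I\in\cT_n .
\]
The signs $\sigma_I$ will be chosen in Step 3. Note that $\|v_I\|\le2|I|^{1/2}$.

Let $J$ be a dyadic interval, strictly contained in exactly $l$ members of $\cT$. On $J$, the functions $r_j$ with $j<l$ are constant, while those with $j\ge l$ are orthogonal and have mean zero. For $u\in\ell^2$, Hilbert's inequality gives
\begin{align*}
\sum_{I\subseteq J}|\lb u,v_I\rb|^2&\le\sum_{n\ge l}\int_J\Big|\sum_{j<n}\frac{r_j(s)u_j}{n-j}\Big|^2ds\\
&\le|J|\sum_{n\ge l}\Big[\Big(\sum_{j<l}\frac{|u_j|}{n-j}\Big)^2+\sum_{l\le j<n}\frac{|u_j|^2}{(n-j)^2}\Big]\lesssim|J|\,\|u\|^2 .
\end{align*}
By \eqref{eq:dyadic} and \eqref{eq:CET}, $\sum_I|k_z(\mu_I)|^2|\lb u,v_I\rb|^2\lesssim\|u\|^2$. The Cauchy--Schwarz inequality now yields $\kappa\lesssim\beta$. Thus $\|\Psi\|\lesssim K^3$ for every choice of signs.

\emph{Step 3.} We bound $\|\Psi\|$ from below. Write $\ell=\sum_{I\in\cT}|I|=L|I_0|$. Let $p_j$ be the Poisson integral on $\C_+$ of the boundary function $is\mapsto r_j(s)$. Since $\sum_j\|r_j\|_2^2=\ell$, there is $f=(f_j)\in L^2(\R_+;\ell^2)$ with $\|f\|_2^2\lesssim\ell$ and $\Re\widehat f_j(\bar z)=p_j(z)$. We have $\Psi^*f=\sum_I\lb\widehat f(\bar\mu_I),v_I\rb y_I$. Averaging over the signs, we find a choice for which
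\begin{equation}\label{eq:lower}
\|\Psi^*f\|^2\ge\frac14\sum_I|I|\,t_I^2,\qquad\text{where } t_I=\sum_{j<n}\frac{r_j(I)p_j(\mu_I)}{n-j}\ \text{ for }I\in\cT_n .
\end{equation}

Let $J\in\cT_j$, and let $I\in\cT_n$, $n>j$, lie in the half $J'$ of $J$. Then $|I|\le\delta:=2^{j-n}|J|$. Estimating the harmonic measure of $\R\setminus J'$, we obtain for $s\in I$
\[
0\le1-r_j(I)p_j(\mu_I)\lesssim\frac{|I|}{|I|+\dist(s,\partial J')}\le\frac\delta{\delta+\dist(s,\partial J')} .
\]
Integration over $s$ gives
\[
\sum_{I\in\cT_n,\,I\subseteq J}|I|\big(1-r_j(I)p_j(\mu_I)\big)\lesssim(n-j)2^{j-n}|J| .
\]
Summing over $n$ and $J$, we find an absolute constant $c_1$ such that
\[
\sum_I|I|\,t_I\ge\sum_n\log(n+1)\sum_{I\in\cT_n}|I|-c_1\ell\ge\ell\big(\tfrac12\log(L/2)-c_1\big).
\]
The last step holds because each $\cT_n$ has total length at most $|I_0|$, so that the generations with $n+1\le L/2$ carry at most half of $\ell$. By \eqref{eq:lower} and the Cauchy--Schwarz inequality, $\log L\lesssim1+\|\Psi\|\lesssim K^3$.
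\end{proof}

The orbit of an approximate eigenvector may have a small remainder that persists for all time, in which case \eqref{eq:approx} fails. For contraction semigroups, a correction of the vector makes this remainder harmless.

\begin{proposition}\label{prop:nec}
If $S$ is contractive and $A$ satisfies \eqref{eq:K}, then $[\La'_\eps(A)]\lesssim L_K$ whenever $\eps\le c'/L_K$. Here $c'>0$ is an absolute constant.
\end{proposition}

\begin{proof}
Let $\eps\le\frac14$ and $z\in\La'_\eps(A)$. Choose a unit vector $y$ with $\|(\bar z+A^*)y\|\le\eps\Re z$. Writing $V=V_z$, we have $\|V^*y\|\le\eps$. Put
\[
y'=(1-VV^*)y,\qquad y_z=(1+V^*)y',\qquad d_z=DK_zV^*y .
\]
Since $V^*y'=(1-V^*V)V^*y$, we get $\|y_z-y\|\le2\eps$. Also $\|d_z\|\le\eps$. For $v\in\D(A)$, \eqref{eq:defect} gives
\[
\lb(z+A)v,y'\rb=\lb(\bar z-A)v,(1-V^*V)V^*y\rb=(2\Re z)^{1/2}\lb Dv,d_z\rb .
\]
Let $x\in\D(A)$ and $g(\la)=DR(\la,A)x$. This is the Laplace transform of a function of $L^2$-norm at most $\|x\|$. Take $v=(1+V)R(\la,A)x$ above and use the resolvent identity. The result is
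\begin{equation}\label{eq:error}
\lb R(\la,A)x,y_z\rb-\frac{\lb x,y_z\rb}{\la+z}=\frac{(2\Re z)^{3/2}}{(\la+z)(\bar z-\la)}\,\lb g(\la)-g(\bar z),d_z\rb .
\end{equation}
The right-hand side belongs to the Hardy space $H^2(\C_+)$.

Suppose that the family of all $I$ with $Q_I\cap\La'_\eps(A)\ne\emptyset$ has packing constant greater than $L=2L_K$. Take $\cT$ from Lemma \ref{lem:prune}, choose $\mu_I\in Q_I\cap\La'_\eps(A)$, and put $y_I=y_{\mu_I}$. By \eqref{eq:error}, the Laplace transform of the function in \eqref{eq:approx} belongs to $H^2$, and its norm at $\la=-is$ is
\[
\lesssim\eps\sum_Iw_I(s)\big(\|g(-is)\|+\|g(\bar\mu_I)\|\big).
\]
Since $\sum_Iw_I\lesssim L$, the integral of the square of this expression is
\[
\lesssim\eps^2\Big(L^2\|x\|^2+L\sum_I|I|\,\|g(\bar\mu_I)\|^2\Big)\lesssim\eps^2L^2\|x\|^2 ,
\]
by \eqref{eq:dyadic} and \eqref{eq:CET}. If $c'$ is small, \eqref{eq:approx} follows for $x\in\D(A)$, and then for all $x$ by density. As $\sum_{I\in\cT}|I|>L_K|I_0|$, this contradicts Lemma \ref{lem:tree}.
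\end{proof}

Without contractivity we suppress the remainder by damping. This works only on a bounded range of scales, so the conclusion is weaker.

\begin{proposition}\label{prop:porous}
If $A$ and $A^*$ have the uniform Weiss property, then $\La_\eps$ is porous for some $\eps$.
\end{proposition}

\begin{proof}
Fix an integer $N\ge2L_K$ and put $\eps=2^{-2N-2}/M$. Let $I_0$ be dyadic and $\om=2^{-N}|I_0|$. It suffices to show that some box $Q_I$ with $I\subseteq I_0$ and $|I|\ge\om$ misses $\La_\eps$.

Suppose not. These intervals have total length $(N+1)|I_0|$. In view of \eqref{eq:union} we may assume, after passing to $A^*$ and reflecting if necessary, that the boxes of a subfamily $\cT$ of total length greater than $L_K|I_0|$ meet $\La'_\eps(A)$. For $I\in\cT$ choose $\zeta_I\in Q_I$ and a unit vector $y_I$ with $\|(\bar\zeta_I+A^*)y_I\|\le\eps\Re\zeta_I$. Variation of constants gives
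\[
|\lb S(t)x,y_I\rb-e^{-\zeta_It}\lb x,y_I\rb|\le M\eps\|x\| .
\]
The points $\mu_I=\zeta_I+\om$ are attached to $I$. For the semigroup $e^{-\om t}S(t)$, the left-hand side of \eqref{eq:approx} is at most
\[
2^{N+1}\cdot2|I_0|^{1/2}(2\om)^{-1/2}M\eps\|x\|\le\|x\| .
\]
This contradicts Lemma \ref{lem:tree}, applied to $A-\om$.
\end{proof}

Porosity is enough to build a substitute for the square functions of McIntosh \cite{Mc}. We need holomorphic functions on the pseudospectrum that decay rapidly in every hyperbolic direction. No such functions exist on the whole half-plane.

We use H\"ormander's theorem \cite{Ho} in the following form. If $O\subseteq\C$ is open, $\psi\in C^2(O)$ satisfies $\Delta\psi>0$, and $g\in C_c^\infty(O)$, then $\db v=g$ has a solution with
\[
\int_O|v|^2e^{-\psi}\,da\le4\int_O\frac{|g|^2}{\Delta\psi}\,e^{-\psi}\,da .
\]
From here on, implied constants may depend on $A$ and $\eps$.

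\begin{lemma}\label{lem:partition}
Suppose that $\La_\eps$ is porous, and put $\Omega=\La_{\eps/4}$.
\begin{enumerate}
\item For $w\in\Omega$ there is a holomorphic $\phi_w$ on $\Omega$ with $\phi_w(w)=1$ and $|\phi_w|\lesssim\rho(\cdot,w)^{14}$.
\item There are holomorphic functions $g_{IJ},h_{IJ}$ on $\Omega$, indexed by pairs of dyadic intervals, such that
\[
\sum_{I,J}g_{IJ}h_{IJ}=1,\qquad|g_{IJ}|+|h_{IJ}|\lesssim\rho(z_I,z_J)^2\rho(\cdot,z_I)^5 .
\]
Moreover, $g_{IJ}=0$ unless $z_I$ is within a fixed hyperbolic distance of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $O=\La_{\eps/2}$. We first construct a bounded $u\in C^2(O)$ with $\Delta u\ge(\Re\zeta)^{-2}$. Let $Z$ be a maximal $1$-separated subset of $\C_+\setminus\La_\eps$. By porosity, every point of $\C_+$ is within a fixed distance $r$ of $Z$. For $p\in Z$ let $G_p=-\log|b_p|=-\log\tanh(d(\cdot,p)/2)$, and let $\alpha$ be the value of $G_p$ at distance $r+1$ from $p$. Consider $\sum_{p\in Z}(G_p-\alpha)_+^3$. Boundedly many terms are non-zero at each point, and by \eqref{eq:disc} they are uniformly bounded on $O$. Each term has Laplacian
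\[
6(G_p-\alpha)_+|\nabla G_p|^2=\frac{6(G_p-\alpha)_+}{(\Re\zeta)^2\sinh^2d(\zeta,p)} .
\]
So a multiple of this sum serves as $u$.

Let $w\in\Omega$. By \eqref{eq:disc} we can choose $\eta\in C_c^\infty(O)$, supported within distance $\frac\eps8\Re w$ of $w$ and equal to $1$ within half that distance, with $0\le\eta\le1$ and $|\nabla\eta|\lesssim1/\Re w$. Put
\[
\psi=28\log\rho(\cdot,w)+2\log\Re\zeta+31u .
\]
Both logarithms have Laplacian $-(\Re\zeta)^{-2}$, so $\Delta\psi\ge(\Re\zeta)^{-2}$. H\"ormander's theorem gives $v$ with $\db v=\db\eta/b_w$ and $\int_O|v|^2\rho(\cdot,w)^{-28}\,d\tau\lesssim1$. The function $\phi_w=\eta-b_wv$ is holomorphic on $O$, equals $1$ at $w$, and satisfies the same integral bound. The pointwise bound on $\Omega$ follows from \eqref{eq:disc} and the mean value inequality.

(b) For $w'$ near $w$, the function $\phi_w/\phi_w(w')$ can serve as $\phi_{w'}$. Using a countable cover, we may therefore assume that $\phi_w(\zeta)$ is jointly measurable. Take a smooth partition of unity $(\eta_I)$ of $\C_+$, with $\eta_I$ supported within a fixed hyperbolic distance of $z_I$ and $|\nabla\eta_I|\lesssim1/|I|$. Define
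\[
\theta_I(\zeta)=\eta_I(\zeta)-\frac1\pi\int_\Omega\db\eta_I(w)\,\frac{\phi_w(\zeta)}{\zeta-w}\,da(w),\qquad\zeta\in\Omega .
\]
Since $\phi_w(w)=1$, we have $\db\theta_I=0$ on $\Omega$. Also $|\theta_I|\lesssim\rho(\cdot,z_I)^{14}$, and $\theta_I=0$ if the support of $\eta_I$ misses $\Omega$. As $\sum_I\db\eta_I=0$, absolute convergence gives $\sum_I\theta_I=1$. Now put
\[
g_{IJ}=\theta_I\,(k_{z_J}/k_{z_I})^{14},\qquad h_{IJ}=\theta_J\,(k_{z_I}/k_{z_J})^{14}.
\]
Their product is $\theta_I\theta_J$, and each has modulus $\lesssim\rho(\cdot,z_I)^7\rho(\cdot,z_J)^7$. The stated bound follows from \eqref{eq:rho}.
\end{proof}

\begin{proposition}\label{prop:renorm}
Suppose that $A$ and $A^*$ have the Weiss property and that $\La_\eps$ is porous. Then $S$ is contractive for an equivalent Hilbert norm.
\end{proposition}

\begin{proof}
\emph{Step 1: a functional calculus.} We use the Cauchy--Green formula in the manner of Dyn'kin \cite{Dy}. Let $\Omega=\La_{\eps/4}$ and $\chi=\chi_{\eps/8}$. Let $\cA$ be the algebra of bounded holomorphic functions on $\Omega$ that are $\tau$-integrable. For $f\in\cA$ put
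\[
f(-A)=-\frac1\pi\int\db\chi(\zeta)f(\zeta)(\zeta+A)^{-1}\,da(\zeta).
\]
The properties of $\chi$ give
\begin{equation}\label{eq:calc}
\|f(-A)\|\lesssim\int_\Omega|f|\,d\tau .
\end{equation}
In applications of Green's formula below, we multiply by cut-off functions for an exhausting sequence of hyperbolic discs, with gradients at most $1/\Re\zeta$. The extra terms tend to zero because $f\in L^1(\tau)$. In this way we obtain, with $\chi f$ extended by zero,
\begin{equation}\label{eq:CP}
-\frac1\pi\int\frac{\db\chi(\zeta)f(\zeta)}{\zeta-z}\,da(\zeta)=(\chi f)(z),\qquad z\in\C\setminus i\R .
\end{equation}
For $f,g\in\cA$, the resolvent identity, Fubini's theorem and \eqref{eq:CP} give
\[
f(-A)g(-A)=-\frac1\pi\int\db(\chi^2)\,fg\,(\zeta+A)^{-1}\,da=(fg)(-A).
\]
The last equality is Green's formula, since the resolvent is holomorphic near the support of $\chi-\chi^2$ and is $O(1/\Re\zeta)$ on it. Similarly, \eqref{eq:CP} at $z=-\la$ gives the first of the identities
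\begin{equation}\label{eq:rules}
R(\la,A)f(-A)=\Big(\frac f{\la+\cdot}\Big)(-A),\qquad S(t)f(-A)=(e^{-t\,\cdot}f)(-A),
\end{equation}
for $\la\in\C_+$ and $t\ge0$. The second follows by uniqueness of Laplace transforms.

\emph{Step 2: square functions.} With the functions of Lemma \ref{lem:partition}, put $\tilde g_{IJ}(\zeta)=g_{IJ}(\zeta)(\zeta+\bar z_I)/|I|$ and
\[
q(x)^2=\sum_{I,J}|I|\int_0^\infty\|\tilde g_{IJ}(-A)S(t)x\|^2\,dt .
\]
We claim that
\begin{equation}\label{eq:square}
\sum_{I,J}\|g_{IJ}(-A)x\|^2\lesssim q(x)^2\lesssim\|x\|^2,\qquad
\sum_{I,J}\|h_{IJ}(-A)^*y\|^2\lesssim\|y\|^2 .
\end{equation}
The first inequality follows from $g_{IJ}(-A)=|I|\,\tilde g_{IJ}(-A)R(\bar z_I,A)$ and the Cauchy--Schwarz inequality.

For the second, consider $C=(|I|^{1/2}\tilde g_{IJ}(-A))_{I,J}$, where the indices run over a finite set. By \eqref{eq:rules}, the components of $CK_z$ are $f_{IJ}(-A)\,|I|R(\bar z_I,A)$, where
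\[
f_{IJ}(\zeta)=|I|^{1/2}k_z(\zeta)g_{IJ}(\zeta)\Big(\frac{\zeta+\bar z_I}{|I|}\Big)^2 .
\]
By \eqref{eq:rho}, $|f_{IJ}|\lesssim\rho(z,z_I)^{1/2}\rho(z_I,z_J)^2\rho(\cdot,z_I)^2$. Thus \eqref{eq:calc} and \eqref{eq:count} yield
\[
\|CK_zx\|^2\lesssim\sum_I\rho(z,z_I)\,|I|^2\|R(\bar z_I,A)x\|^2 .
\]
Fix a dyadic length $h$. Applying \eqref{eq:CET} to $e^{-ht/4}S(t)x$ gives
\[
\sum_{|I|=h}h^2\|R(\bar z_I,A)x\|^2\lesssim M^2\|x\|^2 .
\]
For these $I$ we have $\rho(z,z_I)\lesssim\min\{h/\Re z,\Re z/h\}$, which is summable over dyadic $h$. Hence $\|C\|\W\lesssim1$, independently of the finite index set. The Weiss property of $A$ now gives $q(x)\lesssim\|x\|$. The same argument, applied to the adjoints of the operators formed from $h_{IJ}$, deduces the last inequality in \eqref{eq:square} from the Weiss property of $A^*$.

It follows that $P=\sum_{I,J}h_{IJ}(-A)g_{IJ}(-A)$ converges strongly, commutes with $S$, and satisfies
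\begin{equation}\label{eq:P}
\|Px\|^2\lesssim\sum_{I,J}\|g_{IJ}(-A)x\|^2\lesssim q(x)^2 .
\end{equation}
The function $\sum|g_{IJ}h_{IJ}|$ is bounded. So multiplicativity, \eqref{eq:calc} and dominated convergence give $f(-A)P=f(-A)$ for all $f\in\cA$. Therefore $1-P$ maps $E$ into the closed $S$-invariant subspace
\[
E_0=\bigcap_{f\in\cA}\ker f(-A).
\]

\emph{Step 3: the part of $A$ in $E_0$.} Call this part $A_0$. We show that $z+A_0$ is invertible for every $z\in\C_+$, with $\|(z+A_0)^{-1}\|\lesssim1/\Re z$. For $z\notin\La_{\eps/16}$ this is clear, since $(z+A)^{-1}$ leaves $E_0$ invariant. For $z\in\La_{\eps/16}$ put
\[
R_z=\frac1\pi\int\db\chi(\zeta)\,\frac{\phi_z(\zeta)}{z-\zeta}\,(\zeta+A)^{-1}\,da(\zeta).
\]
This operator commutes with $A$, leaves $E_0$ invariant, and has norm $\lesssim1/\Re z$. By \eqref{eq:CP}, $(z+A)R_z=1-\phi_z(-A)$, which is the identity on $E_0$.

We now argue as van Casteren does in \cite{vC}. For $x\in\D(A_0^2)$ and $\om>0$,
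\[
x=\frac1{2\pi}\int_\R\big(R(\om+is,A_0)-R(-\om+is,A_0)\big)x\,ds .
\]
To see this, write $R(\la,A_0)x=\la^{-1}x+\la^{-2}(A_0x+R(\la,A_0)A_0^2x)$. By Cauchy's theorem the second term integrates to zero on both lines. By \eqref{eq:jump}, the integrand is $K_zV_z^{-1}K_zx$ with $z=\om-is$, and $V_z^{-1}$ is uniformly bounded on $E_0$. Pair with a vector of $E_0$ and apply Plancherel's theorem to $S|_{E_0}$ and to its adjoint. This gives
\begin{equation}\label{eq:E0}
\|x\|^2\lesssim\om\int_0^\infty e^{-2\om t}\|S(t)x\|^2\,dt
\end{equation}
uniformly in $\om$. By density, \eqref{eq:E0} holds for all $x\in E_0$.

\emph{Step 4: the norm.} For $x\in E$, let $p(x)^2$ be the limit of the right-hand side of \eqref{eq:E0} as $\om=1/n\to0$ along a free ultrafilter. Both $p$ and $q$ are bounded Hilbertian seminorms, with $p(S(t)x)=p(x)$ and $q(S(t)x)\le q(x)$. By \eqref{eq:P} and \eqref{eq:E0},
\[
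\|x\|\le\|Px\|+\|(1-P)x\|\lesssim q(x)+p((1-P)x)\lesssim q(x)+p(x).
\]
So $(p^2+q^2)^{1/2}$ is the required norm.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
None of the four assertions is affected by passing to an equivalent Hilbert norm.

(a)$\Rightarrow$(b): Replacing $A$ by $A-\om$ does not increase $\|C\|\W$. Letting $\om\downarrow0$, we see that the uniform Weiss property implies the Weiss property. Now apply Propositions \ref{prop:porous} and \ref{prop:renorm}.

(b)$\Rightarrow$(c): Apply Proposition \ref{prop:nec} to $A$ and to $A^*$, and use \eqref{eq:union}.

(c)$\Rightarrow$(d): Carleson sets are porous, so Proposition \ref{prop:renorm} applies.

(d)$\Rightarrow$(a): This is Proposition \ref{prop:suff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Under either hypothesis $m=m'$. For normal $A$ this is immediate. In the other case the two continuous functions agree on a dense set. Hence $\La_\eps=\La'_\eps(A)$, and the result follows from Propositions \ref{prop:suff} and \ref{prop:nec}.
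\end{proof}

\section{Proof of Theorem \ref{thm:stoch}}

If $\La_{2\eps}$ is a Carleson set, then by \eqref{eq:disc} a maximal $1$-separated subset of $\La_\eps$ is interpolating, and its complex conjugate can serve as $(\la_n)$. Conversely, a bounded hyperbolic neighbourhood of an interpolating sequence is a Carleson set. Together with Theorem \ref{thm:main}, this proves the last assertion. It also shows that the construction in Proposition \ref{prop:renorm} is available.

We claim that
\begin{equation}\label{eq:sample}
\int_0^\infty\|S(t)x\|^2\,dt\eqsim\sum_n\Re\la_n\,\|R(\la_n,A)x\|^2,\qquad x\in E_{-1}.
\end{equation}
First let $x\in E$. The estimate $\gtrsim$ is \eqref{eq:CET}. For the converse, strong stability and \eqref{eq:E0} give $E_0=\{0\}$, so $P=1$. By \eqref{eq:rules},
\[
g_{IJ}(-A)S(t)x=(e^{-t\,\cdot}\tilde g_{IJ})(-A)\,|I|R(\bar z_I,A)x .
\]
Minkowski's inequality, \eqref{eq:calc} and \eqref{eq:rho} give
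\[
\Big(\int_0^\infty\|(e^{-t\,\cdot}\tilde g_{IJ})(-A)\|^2\,dt\Big)^{1/2}
\lesssim\int_\Omega\frac{|\tilde g_{IJ}(\zeta)|}{(\Re\zeta)^{1/2}}\,d\tau(\zeta)\lesssim\frac{\rho(z_I,z_J)^2}{|I|^{1/2}} .
\]
Inserting this in \eqref{eq:P}, applied to $S(t)x$, we obtain
\[
\int_0^\infty\|S(t)x\|^2\,dt\lesssim\sum_I\|K_{z_I}x\|^2 .
\]
The sum runs only over those $I$ for which $z_I$ is within a fixed distance of $\Omega$, and hence of some $\bar\la_n$. For such a pair, the resolvent identity gives $\|K_{z_I}x\|\lesssim\|K_{\bar\la_n}x\|$. Each $n$ occurs boundedly often. This proves \eqref{eq:sample} on $E$.

For $x\in E_{-1}$ put $x_j=jR(j,A)x\in E$. Then $\|x_j\|\le\|x\|$, and $\|x_j\|\to\|x\|$ in $[0,\infty]$ by weak compactness of bounded sets in $E$. The same holds with $S(t)x$ or $R(\la_n,A)x$ in place of $x$. Fatou's lemma therefore extends \eqref{eq:sample} to $E_{-1}$.

Finally, take $x=Bh_k$ and sum over $k$. We find that \eqref{eq:inv} is equivalent to
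\[
\sum_n\Re\la_n\,\|R(\la_n,A)B\|^2_{\gamma(H,E)}<\infty .
\]
Since $\gamma(H,E)$ is a Hilbert space, this is equivalent to convergence of the Gaussian sum. \qed

\section{Examples}

\begin{example}[Normal semigroups]
If $A$ is normal, then $m(z)=\dist(z,\sigma(-A))$. By Theorem \ref{thm:one}, the Weiss property holds exactly when the intervals $I$ with $Q_I\cap\sigma(-A)\ne\emptyset$ have finite packing constant. This determines the range of validity of the operator Carleson measure criterion of \cite{HW1,HW2}.

For instance, let $A=\partial_x^2+i\partial_y^2$ on $L^2((\R/2\pi\mathbb Z)^2)$, so that $\sigma(-A)=\{j^2+ik^2\}$. For $n\ge3$, this set meets every $Q_I$ with $I\subseteq[0,4^n)$ and $|I|\ge2^{n+1}$. The Weiss conjecture therefore fails for this operator.
\end{example}

\begin{example}[Shifts]
The generator of the nilpotent shift on $L^2(0,1)$ has empty spectrum. However, $\|(z+A)^{-1}\|$ depends only on $\Re z$ and grows exponentially, so every $\La_\eps$ contains a half-plane. The conjecture fails, and the pseudospectrum cannot be replaced by the spectrum in our results.

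The left shift on $L^2(\R_+)$ has the Weiss property, since it is a quotient of a unitary group. Here $\La_\eps=\C_+$. So the additional hypothesis in Theorem \ref{thm:one} cannot be omitted.
\end{example}

\begin{example}[Dispersion with variable viscosity]
Let $L$ be self-adjoint, $0<s<1$, and $N=(1+|L|)^{s/2}$. Let $G$ be bounded and self-adjoint, with $G\ge c>0$. Define $A=iL-NGN$ in the form sense on $\D(|L|^{1/2})$. This operator is dissipative. It generates a contraction semigroup, because $\|N^2(\la-iL)^{-1}\|\to0$ as $\la\to+\infty$.

Let $z=x+iy\in\C_+$, and suppose that $\|(z+A)u\|<x/2$ for a unit vector $u$. Pairing with $u$ gives $x\eqsim\|Nu\|^2\ge1$. Pairing with $\operatorname{sgn}(L+y)u$ gives $\||L+y|^{1/2}u\|^2\lesssim x$. By the spectral theorem and Jensen's inequality,
\[
\big|\|Nu\|^2-(1+|y|)^s\big|\lesssim x^s .
\]
Hence $x\eqsim(1+|y|)^s$, and the same argument applies to $A^*$. Thus $\La_{1/2}$ meets each horizontal line in a set of uniformly bounded $dx/x$-measure, and so it is a Carleson set.

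The deterministic and stochastic Weiss conjectures therefore both hold for $A$. This covers the Korteweg--de Vries--Burgers generator $\partial_x^3+\partial_x(a\,\partial_x)-1$ on $L^2(\R)$, for any bounded measurable $a\ge c>0$. Its semigroup is neither analytic nor invertible, and in general it is not normal.
\end{example}

\begin{thebibliography}{99}

\bibitem{AHN} J. Abreu, B. Haak, J. van Neerven, \emph{The stochastic Weiss conjecture for bounded analytic semigroups}, arXiv:1206.3656.

\bibitem{vC} J. A. van Casteren, \emph{Operators similar to unitary or selfadjoint ones}, Pacific J. Math. 104 (1983), 241--255.

\bibitem{Dy} E. M. Dyn'kin, \emph{An operator calculus based on the Cauchy--Green formula}, Zap. Nauchn. Sem. LOMI 30 (1972), 33--39.

\bibitem{G} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem{Ha} B. H. Haak, \emph{The Weiss conjecture and weak norms}, arXiv:1206.5109.

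\bibitem{HN} B. H. Haak, J. van Neerven, \emph{Uniformly $\gamma$-radonifying families of operators and the stochastic Weiss conjecture}, arXiv:math/0611724.

\bibitem{HW1} S. Hansen, G. Weiss, \emph{The operator Carleson measure criterion for admissibility of control operators for diagonal semigroups on $l^2$}, Systems Control Lett. 16 (1991), 219--227.

\bibitem{HW2} S. Hansen, G. Weiss, \emph{New results on the operator Carleson measure criterion}, IMA J. Math. Control Inform. 14 (1997), 3--32.

\bibitem{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. 113 (1965), 89--152.

\bibitem{JP} B. Jacob, J. R. Partington, \emph{The Weiss conjecture on admissibility of observation operators for contraction semigroups}, Integral Equations Operator Theory 40 (2001), 231--243.

\bibitem{JPP} B. Jacob, J. R. Partington, S. Pott, \emph{Admissible and weakly admissible observation operators for the right shift semigroup}, Proc. Edinb. Math. Soc. 45 (2002), 353--362.

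\bibitem{JZ} B. Jacob, H. Zwart, \emph{Counterexamples concerning observation operators for $C_0$-semigroups}, SIAM J. Control Optim. 43 (2004), 137--153.

\bibitem{K} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem{LM1} C. Le Merdy, \emph{The similarity problem for bounded analytic semigroups on Hilbert space}, Semigroup Forum 56 (1998), 205--224.

\bibitem{LM2} C. Le Merdy, \emph{The Weiss conjecture for bounded analytic semigroups}, J. London Math. Soc. (2) 67 (2003), 715--738.

\bibitem{Mc} A. McIntosh, \emph{Operators which have an $H_\infty$ functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 210--231.

\bibitem{NPTV} F. Nazarov, G. Pisier, S. Treil, A. Volberg, \emph{Sharp estimates in vector Carleson imbedding theorem and for vector paraproducts}, J. Reine Angew. Math. 542 (2002), 147--171.

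\bibitem{NTV} F. Nazarov, S. Treil, A. Volberg, \emph{Counterexample to the infinite-dimensional Carleson embedding theorem}, C. R. Acad. Sci. Paris S\'er. I Math. 325 (1997), 383--388.

\bibitem{Wa} M. Wakaiki, \emph{Decay of operator semigroups, infinite-time admissibility, and related resolvent estimates}, arXiv:2212.00315.

\bibitem{W} G. Weiss, \emph{Two conjectures on the admissibility of control operators}, in: Estimation and control of distributed parameter systems, Birkh\"auser, 1991, 367--378.

\bibitem{Wy} A. Wynn, \emph{Counterexamples to the discrete and continuous weighted Weiss conjectures}, arXiv:0904.3831.

\bibitem{ZJS} H. Zwart, B. Jacob, O. Staffans, \emph{Weak admissibility does not imply admissibility for analytic semigroups}, Systems Control Lett. 48 (2003), 341--350.

\end{thebibliography}

\end{document}
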